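\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sQ}{\mathscr{Q}}

\begin{document}

\title[Composition Operators for All Exponents]{Composition Operators on Bohr--Bergman Spaces for All Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sA^p_\alpha$ be the $L^p$ version of the Hilbert space of Dirichlet series with $\sum |a_n|^2/[d(n)]^\alpha<\infty$. We prove that for all $\alpha>0$ and $0<p<\infty$, every Gordon--Hedenmalm symbol of characteristic $0$ generates a bounded composition operator from $\sA^p_\alpha$ to $\sA^p_{2^\alpha-1}$, and that the index $2^\alpha-1$ is optimal. This extends a theorem of Bailleul and Brevig from $p=2$ to all exponents, and completes the description of the composition operators on the Bergman spaces $\sA^p$. We also find the critical index $\beta$ for operators from $\sA^p_\alpha$ to $\sA^q_\beta$, for all $p$, $q$ and $\alpha\geq0$. The main tool is a local embedding theorem, which is proved by an entropy estimate for Jensen measures.
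\end{abstract}

\maketitle

\section{Introduction}
The Gordon--Hedenmalm Theorem \cite{GH} identifies the symbols of the bounded composition operators on the Hardy space $\sH^2$ of Dirichlet series. Bailleul and Brevig \cite{BB} carried it over to a scale of weighted Hilbert spaces, and to the Bergman spaces $\sA^p$ when $p$ is an even integer. The purpose of this paper is to remove the restriction on the exponent.

Write $s=\sigma+it$ and $\C_\theta=\{s:\sigma>\theta\}$, and let $\sC_\Phi f=f\circ\Phi$.

\begin{defn}
A function $\Phi$ belongs to the \emph{Gordon--Hedenmalm class} $\sG$ if
\[\Phi(s)=c_0s+\varphi(s),\qquad \varphi(s)=\sum_{n=1}^\infty c_nn^{-s},\]
where the \emph{characteristic} $c_0$ is a nonnegative integer, the series converges uniformly in $\C_\varepsilon$ for each $\varepsilon>0$, and

(a) $\re\varphi>1/2$ in $\C_0$ if $c_0=0$;

(b) $\re\varphi\geq0$ in $\C_0$ if $c_0\geq1$.

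\noindent The symbols with $c_0=0$ form the subclass $\sG_0$.
\end{defn}

An important member of $\sG_0$ is
\[\Psi(s)=T(2^{-s}),\qquad\text{where}\qquad T(w)=\frac12+\frac{1-w}{1+w}.\]

Let $p_1<p_2<\cdots$ be the primes. The \emph{Bohr lift} of a Dirichlet polynomial $f$ is the polynomial $\sB f$ for which $f(s)=\sB f(p_1^{-s},p_2^{-s},\ldots)$. Let $m_0$ be normalized arc length on $\T$, let $m$ be normalized area on $\D$, and put
\[dm_\alpha(w)=\Big(\log\frac1{|w|^2}\Big)^{\alpha-1}\frac{dm(w)}{\Gamma(\alpha)},\qquad\alpha>0.\]
For $\alpha\geq0$ and $0<p<\infty$, we set $\nu_\alpha=m_\alpha\times m_\alpha\times\cdots$ and define $\sA^p_\alpha$ as the completion of the Dirichlet polynomials with respect to
\[\|f\|_{p,\alpha}=\Big(\int|\sB f|^p\,d\nu_\alpha\Big)^{1/p}.\]
Thus $\sA^p_0=\sH^p$ and $\sA^p_1=\sA^p$. Moreover, $\sA^2_\alpha$ is the space $\mathscr{D}_\alpha$ of \cite{BB}, with squared norm $\sum|a_n|^2/[d(n)]^\alpha$, where $d$ is the divisor function. We shall prove:

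\begin{thm}\label{thm:main}
Let $\alpha>0$ and $0<p<\infty$, and let $\Phi\colon\C_{1/2}\to\C_{1/2}$ be analytic.

{\normalfont(i)} If $\sC_\Phi\colon\sA^p_\alpha\to\sA^p_\beta$ is bounded for some $\beta\geq0$, then $\Phi\in\sG$.

{\normalfont(ii)} If $\Phi\in\sG_0$, then $\sC_\Phi\colon\sA^p_\alpha\to\sA^p_\beta$ is bounded for $\beta=2^\alpha-1$. For $\Phi=\Psi$ no smaller $\beta$ is possible.

{\normalfont(iii)} If $\Phi\in\sG$ and $c_0\geq1$, then $\sC_\Phi$ is a contraction on $\sA^p_\alpha$.

\noindent In particular, if $0<\alpha\leq1$, then $\sC_\Phi$ is bounded on $\sA^p_\alpha$ if and only if $\Phi\in\sG$.
\end{thm}

For $p=2$ this is the main theorem of \cite{BB}, together with the optimality proved later by Bayart and Brevig \cite{BaBr}. Even integers $p$ follow by taking powers. Parts (i) and (iii) are also in \cite{BB} for operators on $\sA^p$ with $p\geq1$. The substance of Theorem~\ref{thm:main} is (ii), which was left open there for $\sA^p$ and which, to our knowledge, was not known for any $p$ other than the even integers. The obstacle is that the local embedding of Olsen \cite{Olsen}, on which the case $p=2$ rests, is a Hilbert space result.

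The Hardy spaces behave differently. Harper's work \cite{Harper} implies that $\sC_\Psi$ is unbounded on $\sH^p$ for $p<2$, while Chen, Fang, Guo, Hou, Shao and Zhou \cite{Chen} have recently obtained boundedness for all symbols in $\sG_0$ when $p>2$. By Theorem~\ref{thm:main}, the threshold at $p=2$ disappears as soon as $\alpha>0$. Our proofs do not use these two results.

We can also let the exponents of the two spaces differ. Call $(\alpha,p;\beta,q)$ \emph{admissible} if $\sC_\Phi\colon\sA^p_\alpha\to\sA^q_\beta$ is bounded for every $\Phi\in\sG_0$. With $p_*=\min(p,2)$, we introduce the geometric and harmonic means
\[G_\omega=p_*^{1-\omega}p^\omega,\qquad\frac1{H_\omega}=\frac{1-\omega}{p_*}+\frac\omega p,\]
and define $\beta^*=\beta^*(\alpha,p,q)$ by
\begin{equation}\label{eq:critical}
\frac{\beta^*+1}q=\min_{0\leq\omega\leq1}\bigg\{\frac{2^\alpha}{G_\omega}+\Big(\frac1q-\frac1{H_\omega}\Big)_+\bigg\}.
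\end{equation}

\begin{thm}\label{thm:pq}
Let $\alpha,\beta\geq0$ and $0<p,q<\infty$.

{\normalfont(i)} The quadruple $(\alpha,p;\beta,q)$ is admissible if $\beta>\beta^*$, and is not admissible if $\beta<\beta^*$.

{\normalfont(ii)} Let $\beta=\beta^*>0$. The quadruple is admissible if the minimum in \eqref{eq:critical} is attained at some $\omega$ with $H_\omega\leq q$. This is always so when $q\geq p$, in which case $\beta^*=2^\alpha q/p-1$. It is not admissible if $q<p\leq2$.
\end{thm}

For $\alpha=0$, $1\leq p<2$ and $q=2$, the underlying embedding is \cite[Thm.~1]{BaBr}. If $\alpha=\beta=\beta^*=0$, then admissibility holds exactly when $p\geq2$, by \cite{Chen,GH,Harper} and Lemma~\ref{lem:reduction} below. What we leave undecided is the single value $\beta=\beta^*$ when $\alpha>0$, $p>\max(2,q)$ and (ii) does not apply.

\begin{rem}
For $q<p$, Theorem~\ref{thm:main} and the inclusions between Bergman spaces of the disc suggest that $\beta^*=q(2^\alpha-1)/p$. The expression in \eqref{eq:critical} is convex in $\omega$, and its derivative at $\omega=1$ shows that this prediction fails precisely when $p>2$ and $2^\alpha\log(p/2)<p/2-1$. The index can even be negative. Taking $\omega=2/3$, we get $\beta^*(1,24,2)\leq2(12^{-2/3}-7/36)<0$. Hence every symbol in $\sG_0$ maps the Bergman space $\sA^{24}$ into the Hardy space $\sH^2$.
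\end{rem}

The paper has four further sections:
\begin{itemize}
\item Section~\ref{sec:prelim} collects facts about $\sA^p_\alpha$ and $\sG$, and constructs the Jensen measures we need.
\item Section~\ref{sec:embed} proves the local embedding for all exponents.
\item Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.
\item Section~\ref{sec:pq} treats different exponents and proves Theorem~\ref{thm:pq}.
\end{itemize}

We write $A\ll B$ if $|A|\leq CB$ with $C$ depending only on the fixed parameters, and $A\asymp B$ if $A\ll B\ll A$.

\section{Preliminaries}\label{sec:prelim}
Throughout this section, $\alpha\geq0$ and $0<p<\infty$.

\subsection{}\label{sec:basic}
Under $m_\alpha$, the variable $\log(1/|w|^2)$ has the gamma distribution with shape parameter $\alpha$. Hence
\[\int|w|^{2k}\,dm_\alpha=(k+1)^{-\alpha},\qquad\int\log|w|\,dm_\alpha=-\frac\alpha2.\]
If $F$ is a polynomial, the mean of $|F|^p$ over the torus $\{|z_j|=r_j\}$ increases with each $r_j$. It follows that $\|f\|_{p,\alpha}$ decreases with $\alpha$. It also follows that the norm does not increase under the substitutions $z_j\mapsto\chi_jz_j$ with $|\chi_j|\leq1$, or $z_j\mapsto z_j^{c}$ with $c$ a positive integer. In particular, vertical translations are isometries, and the operator $A_D$ which sets $z_j=0$ for $j>D$ is a contraction.

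For a polynomial $F$ of one variable and $\varrho<1$, Poisson's inequality on the circles of radius at least $(1+\varrho)/2$ gives
\begin{equation}\label{eq:small}
|F(w)|^p\leq C(\alpha,\varrho)\int|F|^p\,dm_\alpha,\qquad|w|\leq\varrho.
\end{equation}

\subsection{}
The prime number theorem gives $\sum_{\log p_j\leq y}1/p_j=\log y+M+O(y^{-2})$ for a constant $M$. By partial summation,
\begin{equation}\label{eq:pnt}
\sum_{a<\log p_j\leq b}p_j^{-1-it}=\int_a^be^{-ity}\,\frac{dy}y+O(1/a),\qquad\sum_{\log p_j\leq b}\frac{\log p_j}{p_j}\ll b,
\end{equation}
for $1\leq a\leq b$ and $|t|\leq1$. In particular,
\begin{equation}\label{eq:cos}
\sum_{\log p_j\leq e^n}\frac{\cos(t\log p_j)}{p_j}=\min\Big(n,\log\frac1{|t|}\Big)+O(1),\qquad n\geq0,\quad|t|\leq1.
\end{equation}
For an integer $n\geq0$, let $\sQ_n$ be the family of boxes
\[Q(n,t)=\{x+iy:e^{-n-1}\leq x\leq e^{-n},\ t\leq y\leq t+e^{-n}\},\qquad t\in e^{-n}\mathbb{Z}\cap[0,1).\]
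We call $n$ the generation of the box. Together the boxes cover $(0,1]\times[0,1]$. For $s\in Q(n,t)$ we have
\begin{equation}\label{eq:box}
\sum_{\log p_j\leq e^n}\big|p_j^{-1-s}-p_j^{-1-it}\big|+\sum_{\log p_j>e^n}\big|p_j^{-1-s}\big|\ll1.
\end{equation}
Indeed, the terms of the first sum are at most $2e^{-n}(\log p_j)/p_j$, and the primes with $e^{n+k}<\log p_j\leq e^{n+k+1}$ contribute $O(\exp(-e^{k-1}))$ to the second.

\subsection{}
Jensen measures on the infinite polydisc go back to Cole and Gamelin \cite{CG}, and S{\o}vik \cite{Sovik} has recently constructed such measures with bounded density. We need measures whose entropy is known up to a bounded error, and we obtain them from the harmonic reproducing kernel. Put
\[h(w)=1+2\re\sum_{k=1}^\infty(k+1)^\alpha w^k.\]

\begin{lem}\label{lem:jensen}
There is $\delta=\delta(\alpha)>0$ with the following property. If $|w|\leq\delta$, then $h(w\bar z)\,dm_\alpha(z)$ is a probability measure with density between $1/2$ and $3/2$, and every polynomial $F$ satisfies
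\[\log|F(w)|\leq\int\log|F(z)|\,h(w\bar z)\,dm_\alpha(z).\]
\end{lem}
\begin{proof}
Choose $\eta\in(0,1)$ with $\sum_{k\geq1}(k+1)^\alpha\eta^k\leq1/4$, and set $\delta=\frac\eta2e^{-\alpha/2-1/4}$. The first assertion is then clear. For the second, it suffices by factorization to take $F(z)=z-a$. If $a\neq0$, the Fourier series of the logarithm shows that the mean of $\log|z-a|\,h(w\bar z)$ over the circle $|z|=r$ is
\[M(r)=\log\max(r,|a|)-\re\sum_{k=1}^\infty\frac{(k+1)^\alpha}k\Big(\frac wa\Big)^k\min(r,|a|)^{2k}.\]
If $a=0$, the mean is $M(r)=\log r$.

Suppose that $|a|\leq|w|/\eta$. Then $|a|\leq1$ and $M(r)\geq\log r-1/4$, so
\[\int M(|z|)\,dm_\alpha(z)\geq-\frac\alpha2-\frac14=\log\frac{2\delta}\eta\geq\log|w-a|.\]
Suppose instead that $|a|>|w|/\eta$. Then $\log|w-a|=\int M_0(|z|)\,dm_\alpha(z)$, where
\[M_0(r)=\log|a|-\re\sum_{k=1}^\infty\frac{(k+1)^\alpha}k\Big(\frac wa\Big)^kr^{2k}.\]
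Since $(r^{2k}-|a|^{2k})_+\leq2k\log^+(r/|a|)$ for $r\leq1$, we conclude that
\[M(r)-M_0(r)\geq\Big(1-2\sum_{k=1}^\infty(k+1)^\alpha\eta^k\Big)\log^+\frac r{|a|}\geq0.\qedhere\]
\end{proof}

For a finitely supported sequence $w$ with $|w_j|\leq\delta$, let $P_w(z)=\prod_jh(w_j\bar z_j)$, and let $\E_w$ denote expectation with respect to $P_w\,d\nu_\alpha$. We shall use the real inner product
\[[a,b]=2^\alpha\re\sum_ja_j\bar b_j.\]

\begin{lem}\label{lem:entropy}
Let $w$ and $c$ be finitely supported, with $|w_j|\leq\delta$ and $|w_j|,|c_j|\leq Kp_j^{-1/2}$. Then
\begin{equation}\label{eq:mgf}
\log\E_w\exp(2[z,c])=2[w,c]+[c,c]+O(1).
\end{equation}
Moreover, if $F$ is a polynomial and $\rho>0$ is continuous on $\overline\D^\infty$, then
\begin{equation}\label{eq:gibbs}
|F(w)|^p\ll\exp\Big([w,w]+\E_w\log\frac1\rho\Big)\int|F|^p\rho\,d\nu_\alpha.
\end{equation}
The constants depend only on $\alpha$ and $K$.
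\end{lem}
\begin{proof}
Let $u_j=2^{\alpha+1}\re(z_j\bar c_j)$. We have $\E_wz_j=w_j$ and $h(w_j\bar z_j)=1+O(p_j^{-1/2})$, so
\[\E_wu_j=2^{\alpha+1}\re(w_j\bar c_j),\qquad\tfrac12\E_wu_j^2=2^\alpha|c_j|^2+O(p_j^{-3/2}).\]
By Taylor's formula, $\log\E_we^{u_j}$ is the sum of these two quantities up to $O(p_j^{-3/2})$. The coordinates are independent and the errors are summable, which proves \eqref{eq:mgf}.

Next write $h(w_j\bar z_j)=1+v_j$. Then $\int v_j\,dm_\alpha=0$ and $v_j=2^{\alpha+1}\re(w_j\bar z_j)+O(|w_j|^2)$, whence
\[\int(1+v_j)\log(1+v_j)\,dm_\alpha=2^\alpha|w_j|^2+O(p_j^{-3/2}).\]
Thus $\E_w\log P_w=[w,w]+O(1)$. Applying Lemma~\ref{lem:jensen} in each variable, we get
\[\log|F(w)|^p\leq\E_w\log\frac{|F|^p\rho}{P_w}+\E_w\log P_w+\E_w\log\frac1\rho.\]
By concavity of the logarithm, the first term is at most $\log\int|F|^p\rho\,d\nu_\alpha$.
\end{proof}

The last step is the familiar Gibbs variational inequality.

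\subsection{}\label{sec:eval}
Use \eqref{eq:small} for the finitely many $j$ with $p_j^{-1/2}>\delta$, and \eqref{eq:gibbs} with $\rho=1$ for the other variables. This gives
\begin{equation}\label{eq:point}
|f(s)|^p\ll\zeta(2\sigma)^{2^\alpha}\|f\|_{p,\alpha}^p,\qquad\sigma>1/2.
\end{equation}
Hence each $f\in\sA^p_\alpha$ defines a Dirichlet series in $\C_{1/2}$. This series determines $f$, because $A_Df\to f$ in norm and the lift of $A_Df$ lies in a Hardy or Bergman space of $\D^D$. By \eqref{eq:small}, $A_Df$ is analytic in $\C_0$, and the functional $f\mapsto A_Df(s)$ is bounded for each $s\in\C_0$.

To a box $Q=Q(n,t)$ we attach the test function
\[g_Q(s)=\exp\bigg(\frac{2^\alpha}p\Big(2\sum_{\log p_j\leq e^n}p_j^{-1/2+it-s}-n\Big)\bigg).\]
It is a uniform limit of Dirichlet polynomials in every right half-plane. From \eqref{eq:cos}, \eqref{eq:box} and \eqref{eq:mgf} with $w=0$, we get
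\begin{equation}\label{eq:test}
\|g_Q\|_{p,\alpha}\asymp1,\qquad|g_Q(1/2+s)|^p\asymp e^{2^\alpha n}\quad(s\in Q).
\end{equation}
We also have $g_{Q(n,0)}(\sigma)\to\infty$ as $n\to\infty$, for each $\sigma\leq1/2$. By vertical translation, evaluation of Dirichlet polynomials at any point outside $\C_{1/2}$ is therefore unbounded in the norm of $\sA^p_\alpha$.

\subsection{}\label{sec:regular}
Suppose that a Dirichlet series $g$ converges uniformly in $\overline{\C_0}$. By Kronecker's theorem and the maximum principle, $\sB g$ is a uniform limit of polynomials on $\overline\D^\infty$, and $\inf\re\sB g=\inf_t\re g(it)$.

Bohr's theorem \cite{Bohr} says that a somewhere convergent Dirichlet series with a bounded analytic extension to $\C_\theta$ converges uniformly in every $\C_{\theta+\varepsilon}$. If $g$ is such a series with $\theta=0$, then the lifts of $g(\cdot+\varepsilon)$ are uniformly bounded and converge in $L^2(\nu_0)$ as $\varepsilon\to0$. They therefore converge in every $L^p(\nu_0)$, and so $g(\cdot+\varepsilon)\to g$ in $\sA^p_\alpha$.

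This applies to $g=f\circ\Phi$ when $\Phi\in\sG$ and $f$ is a Dirichlet polynomial. In estimating the norm of $f\circ\Phi$, we may thus replace $\Phi$ by $\Phi(\cdot+\varepsilon)+\varepsilon$, provided that the bound is uniform for small $\varepsilon$. We call the resulting symbols \emph{regular}. For a regular symbol, $\sB\varphi$ is a uniform limit of polynomials on $\overline\D^\infty$. Its range is a compact subset of $\C_0$, and of $\C_{1/2}$ if $c_0=0$.

Note also that $\re c_1>1/2$ for every $\Phi\in\sG_0$. Indeed, $\re c_1$ is the mean over $\T^\infty$ of the continuous function $\re\sB(\varphi(\cdot+1))$, which is at least $1/2$ and is not identically $1/2$. Finally, norm estimates for $\sC_\Phi$ extend from Dirichlet polynomials to the whole space by density and \eqref{eq:point}.

\section{The Local Embedding}\label{sec:embed}
The estimate \eqref{eq:point} controls $f$ on one box at a time. The next theorem controls the sum over all boxes by the same quantity. We include a dilation, which will be used when the exponents differ.

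\begin{thm}\label{thm:embed}
Let $\alpha\geq0$ and $R\geq1$, and assume that $\gamma=2^\alpha R^2>1$. Let $0<R_j<\sqrt{p_j}$, with $R_j=R$ for all large $j$. Then, for every polynomial $F$ and every $0<p<\infty$,
\[\sum_{n=0}^\infty e^{-\gamma n}\sum_{Q\in\sQ_n}\sup_{s\in Q}\big|F\big(R_1p_1^{-1/2-s},R_2p_2^{-1/2-s},\ldots\big)\big|^p\ll\int|F|^p\,d\nu_\alpha.\]
The constant does not depend on $F$ or $p$.
\end{thm}

We shall construct a partition of unity $(\rho_Q)$ on the polydisc such that $\E_w\log(1/\rho_Q)$ is bounded whenever $w$ corresponds to a point of $Q$. The construction is modelled on likelihood decoding of tree codes: one tries to recover $Q$ from a sample of $P_w\,d\nu_\alpha$, and $\gamma>1$ says that the rate is below the capacity. Similar changes of measure appear in \cite{Harper}. The closest earlier argument is Perfekt's proof \cite{Perfekt} of a Fej\'er--Riesz inequality for $\sH^1$, where evaluations along the real axis are represented by kernels whose supports have bounded overlap.

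\begin{proof}
Choose $J$ such that $R_j=R$ and $Rp_j^{-1/2}\leq\delta$ for $j>J$. By \eqref{eq:small} and Fubini's theorem, we may assume that $F$ does not depend on $z_1,\ldots,z_J$. It suffices to sum over the generations $n\leq N$, with a bound independent of $N$. Choose $D$ so that $\log p_D>e^N$ and $F$ depends only on the first $D$ variables.

For $0\leq n\leq N$ and $0\leq t<1$, let $v_{n,t}$ be the sequence whose $j$th entry is $Rp_j^{-1/2-it}$ if $j>J$ and $\log p_j\leq e^n$, and is $0$ otherwise. By \eqref{eq:cos},
\begin{equation}\label{eq:gram}
[v_{n,t},v_{n',t'}]=\gamma\min\Big(n,n',\log\frac1{|t-t'|}\Big)+O(1).
\end{equation}
Put $b=(1+3\gamma)/2$, so that $1+\gamma<b<2\gamma$, and define
\[Y_{n,t}(z)=\exp\big(2[z,v_{n,t}]-bn\big),\qquad\rho_{Q(n,t)}=\frac{Y_{n,t}}{\sum_{Q(n',t')}Y_{n',t'}}.\]
The sum runs over all boxes of generation at most $N$, so $\sum_Q\rho_Q=1$.

Fix $Q=Q(n,t)$ and $s\in Q$. Let $w_j=Rp_j^{-1/2-s}$ for $J<j\leq D$, and $w_j=0$ otherwise. By \eqref{eq:box},
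\begin{equation}\label{eq:replace}
[w,c]=[v_{n,t},c]+O(1)\qquad\text{whenever }|c_j|\leq2Rp_j^{-1/2}\text{ for all }j.
\end{equation}
In particular, $[w,w]=\gamma n+O(1)$. We claim that
\begin{equation}\label{eq:decode}
\E_w\log\frac1{\rho_Q}\ll1,
\end{equation}
uniformly in $Q$, $s$, $N$ and $D$. Granting this, \eqref{eq:gibbs} gives
\[e^{-\gamma n}|F(w)|^p\ll\int|F|^p\rho_Q\,d\nu_\alpha,\]
and the theorem follows on taking the supremum over $s\in Q$ and summing over $Q$.

To prove \eqref{eq:decode}, we sort the boxes by the scale at which they separate from $Q$. For $0\leq k\leq n$, let $\mathscr{S}_k$ consist of the boxes $Q(n',t')$ with $n'\leq N$ and
\[\Big\lfloor\min\Big(n,n',\log\frac1{|t-t'|}\Big)\Big\rfloor=k.\]
Then
\[\frac1{\rho_Q}=\sum_{k=0}^nU_kV_k,\qquad U_k=\sum_{Q(n',t')\in\mathscr{S}_k}\frac{Y_{n',t'}}{Y_{k,t}},\qquad V_k=\frac{Y_{k,t}}{Y_{n,t}}.\]

Let $Q(n',t')\in\mathscr{S}_k$ and $c=v_{n',t'}-v_{k,t}$. By \eqref{eq:gram}, each of $[v_{n,t},v_{n',t'}]$, $[v_{n,t},v_{k,t}]$ and $[v_{n',t'},v_{k,t}]$ equals $\gamma k+O(1)$. Hence $[w,c]=O(1)$ by \eqref{eq:replace}, and $[c,c]=\gamma(n'-k)+O(1)$. Now \eqref{eq:mgf} shows that
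\[\E_w\frac{Y_{n',t'}}{Y_{k,t}}\ll e^{(\gamma-b)(n'-k)}.\]
The boxes in $\mathscr{S}_k$ satisfy $n'\geq k$ and $|t-t'|\leq e^{-k}$, so at most $3e^{n'-k}$ of them have generation $n'$. Therefore
\[\E_wU_k\ll\sum_{n'\geq k}e^{(1+\gamma-b)(n'-k)}\ll1.\]

Next let $\theta=(\gamma-1)/(4\gamma)\in(0,1)$ and $c=\theta(v_{k,t}-v_{n,t})$. This time we have $[w,c]=-\theta\gamma(n-k)+O(1)$ and $[c,c]=\theta^2\gamma(n-k)+O(1)$. By \eqref{eq:mgf},
\[\E_wV_k^\theta\ll e^{\theta(b-2\gamma+\theta\gamma)(n-k)}=e^{-\theta(\gamma-1)(n-k)/4}.\]
The subadditivity of $x^{\theta/2}$ and the inequalities of Cauchy--Schwarz and H\"older give
\[\E_w\rho_Q^{-\theta/2}\leq\sum_{k=0}^n(\E_wU_k)^{\theta/2}\big(\E_wV_k^\theta\big)^{1/2}\ll1.\]
Since $\E_w\log(1/\rho_Q)\leq(2/\theta)\log\E_w\rho_Q^{-\theta/2}$, this proves \eqref{eq:decode}.
\end{proof}

For a Dirichlet polynomial $f$ and $\beta>0$, put
\[I_{q,\beta}(f)=\int_0^1\!\!\int_0^1|f(1/2+x+it)|^qx^{\beta-1}\,dx\,dt,\qquad I_{q,0}(f)=\int_0^1|f(1/2+it)|^q\,dt.\]

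\begin{cor}\label{cor:embed}
Let $\alpha\geq0$ and $0<p\leq q<\infty$, and suppose that $\beta=2^\alpha q/p-1>0$. Then $I_{q,\beta}(f)\ll\|f\|_{p,\alpha}^q$.
\end{cor}
\begin{proof}
For $Q\in\sQ_n$, let $x_Q=e^{-2^\alpha n/p}\sup_{s\in Q}|f(1/2+s)|$. Then $I_{q,\beta}(f)\ll\sum_Qx_Q^q$. If $\alpha>0$, Theorem~\ref{thm:embed} with $R_j=1$ gives $\|x\|_{\ell^q}\leq\|x\|_{\ell^p}\ll\|f\|_{p,\alpha}$.

If $\alpha=0$, then $q>p$. Choose $r$ with $p<r<\min(q,2p)$, and let $R=\sqrt{r/p}<\sqrt2$ and $F(z)=\sB f(z/R)$. Weissler's inequality \cite{Weissler} states that dilation by $\sqrt{p/r}$ is a contraction from $H^p(\D)$ to $H^r(\D)$. Iterating it by Minkowski's inequality as in \cite{Bayart}, we get $\|F\|_{L^r(\nu_0)}\leq\|f\|_{p,0}$. Theorem~\ref{thm:embed}, with exponent $r$ and $R_j=R$, now gives $\|x\|_{\ell^q}\leq\|x\|_{\ell^r}\ll\|f\|_{p,0}$.
\end{proof}

\begin{rem}
Let $\alpha>0$, and let $\mu$ be a positive measure on $(0,1]\times[0,1]$. By Theorem~\ref{thm:embed} and \eqref{eq:test}, the inequality $\int|f(1/2+s)|^p\,d\mu(s)\ll\|f\|^p_{p,\alpha}$ holds if and only if $\mu(Q)\ll e^{-2^\alpha n}$ for all $n$ and $Q\in\sQ_n$. So the local Carleson measures for $\sA^p_\alpha$ do not depend on $p$.
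\end{rem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
We treat in turn necessity, sufficiency in characteristic $0$, and sufficiency in positive characteristic.

\subsection{}
The necessity of the conditions defining $\sG$ originates in \cite{GH,QS}. We give an argument that covers all exponents. Suppose that $\sC_\Phi\colon\sA^p_\alpha\to\sA^q_\beta$ is bounded.

If $f\in\sH^2$, then $f(\cdot+1)$ has summable coefficients and belongs to $\sA^p_\alpha$. Hence composition with $\Phi+1$ takes every element of $\sH^2$ to a somewhere convergent Dirichlet series. By \cite[Thm.~A]{GH}, this property forces $\Phi(s)=c_0s+\varphi(s)$, with $c_0$ a nonnegative integer and $\varphi$ a somewhere convergent Dirichlet series.

Let $g_n=n^{-\Phi}$ for $n=2,3$. The powers $g_n^k=\sC_\Phi(n^{-ks})$ are bounded in $\sA^q_\beta$. Since $A_D$ is multiplicative, Section~\ref{sec:eval} shows that $|A_Dg_n(s)|^k$ is bounded in $k$ for each $s\in\C_0$. Thus $|A_Dg_n|\leq1$ in $\C_0$. Letting $D\to\infty$ and using Montel's theorem, we extend $g_n$ analytically to $\C_0$, with $|g_n|\leq1$. The identity
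\[\frac{g_2'}{g_2\log2}=\frac{g_3'}{g_3\log3}\]
persists in $\C_0$. As $\log2/\log3$ is irrational, a comparison of residues shows that $g_2$ has no zeros. Hence $\Phi$ extends analytically to $\C_0$, with $\re\Phi\geq0$.

Since $\Phi(\sigma)/\sigma\to c_0$ as $\sigma\to\infty$, the Herglotz representation gives $\re\Phi(s)\geq c_0\sigma$. In other words, $\re\varphi\geq0$ in $\C_0$. Now $\varphi$ is bounded in some half-plane $\C_\theta$, and $\C_\varepsilon$ lies within a bounded hyperbolic distance of $\C_\theta$. The Schwarz--Pick lemma, applied to $\varphi+1$, shows that $\varphi$ is bounded in every $\C_\varepsilon$. The required uniform convergence follows from Bohr's theorem.

Finally, let $c_0=0$ and $s\in\C_0$. The functional $f\mapsto A_D(f\circ\varphi)(s)=f(A_D\varphi(s))$ is bounded on the Dirichlet polynomials in $\sA^p_\alpha$, so $\re A_D\varphi(s)>1/2$ by Section~\ref{sec:eval}. Since the lift of $\varphi(\cdot+s)$ is continuous on $\overline\D^\infty$, we have $A_D\varphi(s)\to\varphi(s)$. Thus $\re\varphi\geq1/2$ in $\C_0$. The inequality is strict in $\C_{1/2}$, and hence in $\C_0$ by the minimum principle. This proves (i).

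\subsection{}
The next lemma reduces characteristic $0$ to the local embedding. Its versions for $\sH^p$ and $\mathscr{D}_\alpha$ are Theorems 3 and 4 of \cite{BaBr}, and the averaging in its proof comes from \cite{BB}.

\begin{lem}\label{lem:reduction}
Let $\alpha,\beta\geq0$ and $0<p,q<\infty$. The following are equivalent.

{\normalfont(a)} The quadruple $(\alpha,p;\beta,q)$ is admissible.

{\normalfont(b)} The operator $\sC_\Psi\colon\sA^p_\alpha\to\sA^q_\beta$ is bounded.

{\normalfont(c)} We have $I_{q,\beta}(f)\ll\|f\|_{p,\alpha}^q$ for all Dirichlet polynomials $f$.
\end{lem}
\begin{proof}
We have $\|f\circ\Psi\|_{q,\beta}^q=\int|f\circ T|^q\,dm_\beta$. If $\beta>0$, then $m_\beta$ and $(1-|w|^2)^{\beta-1}dm$ define equivalent norms on analytic functions in $\D$. A change of variables gives
\[\|f\circ\Psi\|_{q,\beta}^q\asymp\int_{\C_{1/2}}|f(s)|^q\frac{(\sigma-1/2)^{\beta-1}}{|s+1/2|^{2\beta+2}}\,d\sigma\,dt.\]
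If $\beta=0$, the right-hand side is replaced by $\int_{\mathbb{R}}|f(1/2+it)|^q(1+t^2)^{-1}dt$. So (b) implies (c). For the converse, apply (c) to the vertical translates of $f$ by integers, and use \eqref{eq:point} for $\sigma\geq3/2$.

It remains to deduce (a) from (b). Let $\Phi\in\sG_0$ be regular, and put $\psi=T^{-1}\circ\sB\varphi$. We shall show that bounded analytic functions $g$ in $\D$ satisfy
\begin{equation}\label{eq:subord}
\int|g\circ\psi|^q\,d\nu_\beta\ll\int|g|^q\,dm_\beta,
\end{equation}
uniformly for $\psi(0)=T^{-1}(c_1)$ in a compact subset of $\D$. Taking $g=f\circ T$ then gives $\|f\circ\Phi\|_{q,\beta}\ll\|f\circ\Psi\|_{q,\beta}$, and (a) follows by Section~\ref{sec:regular}.

For $\chi\in\T^\infty$, the function $w\mapsto\psi(w\chi)$ is an analytic self-map of $\D$ with value $\psi(0)$ at the origin. Littlewood's subordination principle \cite[Ch.~11]{Zhu} yields
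\begin{equation}\label{eq:slices}
\iint|g(\psi(w\chi))|^q\,dm_\beta(w)\,d\nu_0(\chi)\ll\int|g|^q\,dm_\beta.
\end{equation}
For $\beta=0$ this is \eqref{eq:subord}. Let $\beta>0$, and take first $q=2$. If $g\circ\psi$ is the lift of $\sum b_nn^{-s}$, then the left-hand side of \eqref{eq:slices} equals $\sum|b_n|^2(1+\Omega(n))^{-\beta}$, where $\Omega(n)$ counts prime factors with multiplicity. Since $1+\Omega(n)\leq d(n)$, we get \eqref{eq:subord} for $q=2$.

This says that the image $\mu$ of $\nu_\beta$ under $\psi$ is a Carleson measure for the weighted Bergman space of $\D$ with exponent $2$. For every exponent $0<q<\infty$, the Carleson measures are characterized, with comparable constants, by the condition $\mu(\Delta)\ll(1-|a|)^{\beta+1}$ for hyperbolic discs $\Delta$ of radius $1$ and centre $a$ \cite[Sec.~7.2]{Zhu}. Hence \eqref{eq:subord} holds for all $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (ii)]
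Boundedness follows from Lemma~\ref{lem:reduction} and Corollary~\ref{cor:embed} with $q=p$. Conversely, suppose that (c) holds for some $\beta>0$. Testing it on $g_{Q(n,0)}$ and using \eqref{eq:test}, we get $e^{-n(\beta+1)}e^{2^\alpha nq/p}\ll1$. Therefore
\begin{equation}\label{eq:necessary}
\beta\geq2^\alpha q/p-1.
\end{equation}
With $q=p$ this gives optimality. The value $\beta=0$ is excluded as well, because the spaces increase with $\beta$.
\end{proof}

\subsection{}
In positive characteristic we follow the method of \cite{BB}, expressed in terms of harmonic majorants.

\begin{proof}[Proof of Theorem~\ref{thm:main} (iii)]
Let $\Phi$ be regular, and let $f$ be a Dirichlet polynomial. For $\chi\in\overline\D^\infty$, write $g_\chi(s)=\sB g((\chi_jp_j^{-s})_j)$ and $\chi^{c_0}=(\chi_j^{c_0})_j$. Expanding $n^{-\Phi}=n^{-c_0s}\exp(-\varphi\log n)$, we see that
\[(f\circ\Phi)_\chi(s)=f_{\chi^{c_0}}\big(c_0s+\varphi_\chi(s)\big).\]
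Let $u_\chi$ be the Poisson integral in $\C_0$ of $|f_{\chi^{c_0}}(it)|^p$. Then $u_\chi(c_0s+\varphi_\chi(s))$ is a bounded harmonic majorant of $|(f\circ\Phi)_\chi|^p$, continuous up to the imaginary axis. Since $\varphi_\chi$ is bounded uniformly in $\chi$, Harnack's inequality gives, for large $\xi>0$,
\[\int_{\mathbb{R}}|(f\circ\Phi)_\chi(it)|^p\frac{\xi\,dt}{\pi(\xi^2+t^2)}\leq u_\chi\big(c_0\xi+\varphi_\chi(\xi)\big)\leq\big(1+O(1/\xi)\big)u_\chi(c_0\xi).\]
Integrate with respect to $d\nu_\alpha(\chi)$. The left-hand side becomes $\|f\circ\Phi\|^p_{p,\alpha}$, while $\int u_\chi(c_0\xi)\,d\nu_\alpha(\chi)\leq\|f\|_{p,\alpha}^p$ by Section~\ref{sec:basic}. Now let $\xi\to\infty$.
\end{proof}

\section{Composition Operators from $\sA^p_\alpha$ to $\sA^q_\beta$}\label{sec:pq}
We prove Theorem~\ref{thm:pq} by deciding when (c) of Lemma~\ref{lem:reduction} holds. Admissibility is preserved when $\beta$ increases or $\alpha$ decreases, and $\beta^*$ is continuous in $\alpha$. We may therefore assume that $\alpha>0$ when proving admissibility for $\beta>\beta^*$, and that $\beta>0$ when disproving it for $\beta<\beta^*$.

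\subsection{}
If $q\geq p$, then $H_\omega\leq q$ for all $\omega$ and $\beta^*=2^\alpha q/p-1$. The theorem follows from Corollary~\ref{cor:embed} and \eqref{eq:necessary}.

Let $q<p\leq2$, so that $\beta^*=q(2^\alpha-1)/p$. We may assume that $\alpha>0$. For $\beta>\beta^*$, H\"older's inequality gives $I_{q,\beta}(f)\ll I_{p,2^\alpha-1}(f)^{q/p}$, and Corollary~\ref{cor:embed} applies.

To exclude $\beta=\beta^*$, we randomize as in Luecking's work \cite{Luecking}. If the variables $\xi_k$ are independent and uniformly distributed on $\T$, then subharmonicity gives
\begin{equation}\label{eq:steinhaus}
\E\Big|\sum_k\xi_ka_k\Big|^q\geq\max_k|a_k|^q.
\end{equation}
Take $f=\sum_{n=1}^N\sum_{Q\in\sQ_n}\xi_Qe^{-n/p}g_Q$. By \eqref{eq:test} and \eqref{eq:steinhaus}, we have $\E I_{q,\beta^*}(f)\gg N$. On the other hand, since $p\leq2$,
\[\E\|f\|_{p,\alpha}^p\leq\int\Big(\sum_{n,Q}e^{-2n/p}|\sB g_Q|^2\Big)^{p/2}d\nu_\alpha\leq\sum_{n,Q}e^{-n}\|g_Q\|_{p,\alpha}^p\ll N.\]
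Admissibility would imply $N\ll N^{q/p}$, which is false.

For the rest of the paper we assume that $p>\max(2,q)$, so that $p_*=2$.

\subsection{}
We turn to the positive assertions. Taking $\omega=1$ in \eqref{eq:critical} shows that $\beta^*>0$ forces $\alpha>0$, so we may assume that $\alpha>0$ in all cases. The idea is to interpolate in a dilation parameter, between Theorem~\ref{thm:embed} and a Hilbert space estimate.

Fix a minimizing $\omega$ in \eqref{eq:critical}, with $H_\omega\leq q$ if possible, and write $G=G_\omega$ and $H=H_\omega$. Put
\[\varrho=\sqrt{2/G}\leq1,\qquad R=\sqrt{p/G}\geq1,\qquad\text{so that}\qquad\varrho^{1-\omega}R^\omega=1.\]
Choose $J$ with $R^2<p_J$, and let $\Omega_J(k)$ count the prime factors of $k$ that exceed $p_J$, with multiplicity. Given a Dirichlet polynomial $f(s)=\sum a_kk^{-s}$ and $\lambda\in\C$, let $f_\lambda(s)=\sum a_k\lambda^{\Omega_J(k)}k^{-s}$. For $n\geq1$ and $Q\in\sQ_n$, choose a point $s_Q$ maximizing $|f'(1/2+s)|$ on $Q$, and set
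\[u_Q(\lambda)=e^{-n(1+2^\alpha/G)}f_\lambda'(1/2+s_Q).\]

\begin{lem}\label{lem:interp}
We have $\|u(1)\|_{\ell^H}\ll\|f\|_{p,\alpha}$.
\end{lem}
\begin{proof}
Suppose first that $|\lambda|=R$. We use Cauchy's estimate on the disc with centre $s_Q$ and radius $e^{-n-2}$. This disc is covered by a bounded number of boxes of generations $n-1$, $n$, $n+1$ and their translates by $\pm i$, and each box is needed for only a bounded number of discs. Apply Theorem~\ref{thm:embed} to the corresponding rotations of $\sB f$, with $R_j=1$ for $j\leq J$ and $R_j=R$ for $j>J$. Since $\gamma=2^\alpha p/G>1$, we obtain $\|u(\lambda)\|_{\ell^p}\ll\|f\|_{p,\alpha}$.

Suppose next that $|\lambda|=\varrho$, and let $c=2^\alpha\varrho^2=2^{\alpha+1}/G$. With the points $s_Q$ held fixed, the $u_Q(\lambda)$ are linear functionals on $\sA^2_\alpha$. For $Q=Q(n,t)$ and $Q'=Q(n',t')$, their Gram matrix has the entry
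\[e^{-(n+n')(1+c/2)}Z''(1+s_Q+\overline{s_{Q'}}),\qquad\text{where}\quad Z(s)=\sum_{k=1}^\infty[d(k)]^\alpha\varrho^{2\Omega_J(k)}k^{-s}.\]
Comparing Euler products, we see that $Z$ is $\zeta^c$ times a function analytic in $\C_{1/2}$. Since $\zeta$ has no zeros with $\sigma\geq1$, the function $s^cZ(1+s)$ is analytic in a neighbourhood of $\overline{\C_0}$. Hence $Z''(1+s)\ll|s|^{-c-2}$ on bounded subsets of $\C_0$. We also have $|s_Q+\overline{s_{Q'}}|\gg e^{-\min(n,n')}+|t-t'|$. The moduli of the entries with $Q$ fixed and $Q'\in\sQ_{n'}$ therefore sum to
\[\ll e^{-(n+n')(1+c/2)}\,e^{n'}\,e^{(c+1)\min(n,n')}\leq e^{-c|n-n'|/2}.\]
This is summable in $n'$, so Schur's test gives $\|u(\lambda)\|_{\ell^2}\ll\|f\|_{2,\alpha}\leq\|f\|_{p,\alpha}$.

For any finite set of boxes, the function $z\mapsto u(\varrho^{1-z}R^z)$ is bounded and analytic in the strip $0\leq\re z\leq1$, and it equals $u(1)$ at $z=\omega$. The lemma follows by complex interpolation between $\ell^2$ and $\ell^p$.
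\end{proof}

Normalize $\|f\|_{p,\alpha}=1$. For $n\geq1$, put
\[\Delta_n(t)=\int_{e^{-n-1}}^{e^{-n}}|f'(1/2+x+it)|\,dx,\qquad\varepsilon_n=e^{-n\beta^*}\int_0^1\Delta_n(t)^q\,dt.\]
By the choice of $s_Q$,
\[\int_0^1\Delta_n(t)^q\,dt\leq e^{n(2^\alpha q/G-1)}\sum_{Q\in\sQ_n}|u_Q(1)|^q.\]
If $H\leq q$, then $\beta^*=2^\alpha q/G-1$, and Lemma~\ref{lem:interp} gives $\sum\varepsilon_n\ll1$. If $H>q$, then $\beta^*=2^\alpha q/G-q/H$, and Lemma~\ref{lem:interp} together with H\"older's inequality gives $\sup\varepsilon_n\ll1$.

By \eqref{eq:point}, we have $|f(1/2+x+it)|\ll1+\sum_{n\leq N}\Delta_n(t)$ for $e^{-N-1}\leq x\leq e^{-N}$. If $\beta>0$, then $(\sum_{n\leq N}\Delta_n)^q\ll\sum_{n\leq N}e^{(N-n)\beta/2}\Delta_n^q$. Multiplying by $e^{-N\beta}$ and summing over $N$, we find that
\[I_{q,\beta}(f)\ll1+\sum_{n=1}^\infty e^{-n(\beta-\beta^*)}\varepsilon_n.\]
This is bounded if $\beta>\beta^*$, and also if $\beta=\beta^*$ and $H\leq q$. If $\beta=0>\beta^*$, we use $(\sum\Delta_n)^q\ll\sum e^{-n\beta^*/2}\Delta_n^q$ instead, and get $I_{q,0}(f)\ll1+\sum e^{n\beta^*/2}\varepsilon_n\ll1$. The positive assertions of Theorem~\ref{thm:pq} are proved.

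\subsection{}
Assume finally that $(\alpha,p;\beta,q)$ is admissible, with $\beta>0$. We must show that $\beta\geq\beta^*$. The test functions will be random sums indexed by a tree.

Fix a large integer $N$, and integers $k\geq1$ and $1\leq b\leq N$. Until the last step, constants may depend on these three numbers. Let $\Lambda_n$ be the set of the $b^n$ points $t=\sum_{l=1}^nd_lN^{-l}$ with digits $d_l\in\{0,\ldots,b-1\}$, and let $t^{(l)}\in\Lambda_l$ denote the truncation of $t$ after $l$ digits. Define
\[L_l(s)=\sum_{N^{l-1}<\log p_j\leq N^l}p_j^{-1/2-s},\qquad f(s)=\sum_{t\in\Lambda_n}\xi_t\prod_{l=1}^nL_l\big(s-it^{(l)}\big)^k,\]
where the $\xi_t$ are independent and uniformly distributed on $\T$.

Let $t\in\Lambda_n$, $0<x\leq N^{-n}$ and $t\leq y\leq t+N^{-n}$. Then $|x+i(y-t^{(l)})|\leq2N^{-l}$ for $l\leq n$. By \eqref{eq:pnt},
\[\big|L_l\big(1/2+x+iy-it^{(l)}\big)\big|\geq\log N-C_0,\]
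where $C_0$ is an absolute constant. Using \eqref{eq:steinhaus} on each of these $b^n$ squares, we get
\begin{equation}\label{eq:lower}
\E I_{q,\beta}(f)\gg\big(bN^{-\beta-1}V^q\big)^n,\qquad V=(\log N-C_0)^k.
\end{equation}

To estimate the norm of $f$, let $W_{l,t}$ be the Bohr lift of $L_l(s-it)$, regarded as a random variable under $\nu_\alpha$, and put $X_{l,t}=|W_{l,t}|^{2k}$. Khintchine's inequality gives
\begin{equation}\label{eq:khin}
\E\|f\|_{p,\alpha}^p\ll M_n,\qquad\text{where}\quad M_n=\int\Big(\sum_{t\in\Lambda_n}\prod_{l=1}^nX_{l,t^{(l)}}\Big)^{p/2}d\nu_\alpha.
\end{equation}

The distribution of $W_{l,t}$ does not depend on $t$. It is a sum of independent rotation invariant terms, and each of its moments is bounded in $l$ by Khintchine's inequality. By \eqref{eq:pnt} and the central limit theorem, $W_{l,t}$ tends in distribution, as $l\to\infty$, to a complex Gaussian of variance $2^{-\alpha}\log N$. Hence
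\[\int X_{l,t}^{r/2}\,d\nu_\alpha\to\mu_r^r,\qquad\mu_r=(2^{-\alpha}\log N)^{k/2}\,\Gamma(1+kr/2)^{1/r},\qquad r\in\{2,p\}.\]
Suppose that $t,t'\in[0,1]$ and $N^l|t-t'|\to\infty$. Then $l\to\infty$, and \eqref{eq:pnt} shows that $\int W_{l,t}\overline{W_{l,t'}}\,d\nu_\alpha\to0$. Since also $\int W_{l,t}W_{l,t'}\,d\nu_\alpha=0$, the pair $(W_{l,t},W_{l,t'})$ tends in distribution to a pair of independent Gaussians. Consequently
\begin{equation}\label{eq:cov}
\operatorname{Cov}(X_{l,t},X_{l,t'})\to0\qquad\text{as }N^l|t-t'|\to\infty.
\end{equation}
This is enough for the following substitute for Rosenthal's inequality.

\begin{lem}\label{lem:rosenthal}
There is a constant $C$ such that for all $l\geq1$ and all $c_t\geq0$,
\[\Big\|\sum_{t\in\Lambda_l}c_tX_{l,t}\Big\|_{L^{p/2}(\nu_\alpha)}\leq\max\Big(2\mu_2^2\sum_tc_t,\ C\max_tc_t\Big).\]
\end{lem}
\begin{proof}
Otherwise there are counterexamples for $C=1,2,\ldots$, which we normalize by $\sum c_t=1$. The left-hand sides are bounded, so $\max c_t\to0$ along this sequence, and hence $l\to\infty$. The points of $\Lambda_l$ are $N^{-l}$-separated. For every $K\geq1$, the variance of $\sum c_tX_{l,t}$ is therefore at most
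\[O\big(K\max_tc_t\big)+\sup_{N^l|t-t'|>K}|\operatorname{Cov}(X_{l,t},X_{l,t'})|.\]
By \eqref{eq:cov} the variance tends to $0$, so the sums tend to $\mu_2^2$ in probability. They are bounded in $L^p$, so their norms in $L^{p/2}$ tend to $\mu_2^2$. But these norms exceed $2\mu_2^2$, a contradiction.
\end{proof}

Different levels $l$ involve different primes and are independent. Condition on the levels $l<n$, and apply Lemma~\ref{lem:rosenthal} with $c_t=\prod_{l<n}X_{l,t^{(l)}}$. Bounding $\max c_t^{p/2}$ by a sum over $\Lambda_{n-1}$, we get
\[M_n\leq(2b\mu_2^2)^{p/2}M_{n-1}+C^{p/2}b^{n-1}\prod_{l<n}\int X_{l,0}^{p/2}\,d\nu_\alpha.\]
It follows that $\limsup M_n^{1/(np)}\leq\max(\sqrt{2b}\,\mu_2,\,b^{1/p}\mu_p)$. Since $q<p$, admissibility and \eqref{eq:khin} give $\E I_{q,\beta}(f)\ll M_n^{q/p}$. We compare this with \eqref{eq:lower}, take roots and let $n\to\infty$. The implied constants disappear, and we are left with
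\begin{equation}\label{eq:final}
b^{1/q}N^{-(\beta+1)/q}V\leq\sqrt2\max_{r\in\{2,p\}}b^{1/r}\mu_r.
\end{equation}

Now fix $0\leq\theta\leq1$ and $2^\alpha/p\leq\lambda\leq2^\alpha/2$. Choose $b=\lfloor N^\theta\rfloor$ and $k=\lfloor2\lambda\log N\rfloor$, and let $N\to\infty$. By Stirling's formula,
\[\frac{\log(V/\mu_r)}{\log N}\to\lambda\log\frac{2^\alpha e}{\lambda r}.\]
Thus \eqref{eq:final} yields
\[\frac{\beta+1}q\geq\min_{\omega\in\{0,1\}}\bigg\{\lambda\log\frac{2^\alpha e}{\lambda G_\omega}+\theta\Big(\frac1q-\frac1{H_\omega}\Big)\bigg\}.\]
The expression in braces is affine in $\omega$, so the minimum may equally be taken over $[0,1]$. It is also concave in $(\lambda,\theta)$. By the minimax theorem, the maximum over $(\lambda,\theta)$ may be interchanged with the minimum over $\omega$. For fixed $\omega$ the best choice of $\lambda$ is $2^\alpha/G_\omega$, and the maximum equals
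\[\frac{2^\alpha}{G_\omega}+\Big(\frac1q-\frac1{H_\omega}\Big)_+.\]
Hence $\beta\geq\beta^*$, which completes the proof of Theorem~\ref{thm:pq}.\qed

\end{document}
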